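\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\sH}{\mathfrak H}
\newcommand{\sK}{\mathfrak K}
\newcommand{\sL}{\mathfrak L}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wL}{\widetilde L}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\title{On the eigenfunction expansion of the $R$-matrix:\\
A direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the representation of the $R$-matrix and the
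scattering matrix of a coupled quantum system by eigenfunctions of
internal Hamiltonians, due to Behrndt, Neidhardt, Racec, Racec and Wulf.
The expansion follows from Parseval's identity and monotone convergence.
The underlying formula for the scattering matrix is also proved, by
evaluating the adjoint wave operators on one finite dimensional subspace.
We work under the original hypotheses. In this generality the original
formula lacks a term, as an example shows. The term is computed, and it
vanishes when the reference extension is the Friedrichs extension.
\end{abstract}

\section{Introduction}

Since the work of Kapur and Peierls \cite{KP} and of Wigner and Eisenbud
\cite{WE} on nuclear reactions, scattering data have been computed from
the energy levels of a bounded interaction region and the boundary values
of its eigenfunctions; see the survey \cite{LT}. An operator theoretic
form of this $R$-matrix method was given by Behrndt, Neidhardt, Racec,
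Racec and Wulf in \cite{BNRRW}.

In their setting the interior and the exterior are modeled by symmetric
operators $A$ and $T$ with the same finite deficiency indices. Boundary
triplets for $A^*$ and $T^*$ provide Weyl functions $M$ and $\tau$, a
decoupled Hamiltonian $L_0=A_0\oplus T_0$ and a coupled Hamiltonian
$\wL$. Suppose that $A$ is semibounded and that $A_0$ has discrete
spectrum. Let $A(\gl)$ be the extension of $A$ with the boundary condition
$\Gamma_1f=-\real\tau(\gl)\,\Gamma_0f$, and let $\gl_k[\gl]$ and
$\psi_k[\gl]$ be its eigenvalues and orthonormal eigenfunctions. The main
result \cite[Theorem~5.5]{BNRRW} states that, if $A(\gl)\le A_0$, the
$R$-matrix of $\{\wL,L_0\}$ is the sum of the series
\begin{equation}\label{series}
R_{\rm WE}(\gl):=\sum_{k=1}^\infty
\frac{\bigl(\sqrt{\imag\tau(\gl)}\,\cdot\,,\Gamma_0\psi_k[\gl]\bigr)}
{\gl_k[\gl]-\gl}\,\sqrt{\imag\tau(\gl)}\,\Gamma_0\psi_k[\gl],
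\end{equation}
and that the scattering matrix is the Cayley transform of this sum.

The aim of this paper is a simple proof. It reveals that the statement
needs a correction. Under the hypotheses of \cite{BNRRW} we show in
Theorem~\ref{main} that
\begin{gather*}
R(\gl)=R_{\rm WE}(\gl)+\sqrt{\imag\tau(\gl)}\,C(\gl)\sqrt{\imag\tau(\gl)},\\
C(\gl)=-\lim_{x\to-\infty}\bigl(M(x)+\real\tau(\gl)\bigr)^{-1}.
\end{gather*}
If $A_0$ is the Friedrichs extension, as in all applications in
\cite{BNRRW}, then $C(\gl)=0$ and this is the original formula. The
inequality $A(\gl)\le A_0$ alone does not remove the second term, see
Section~\ref{robin}. Theorem~\ref{main} gives a necessary and sufficient
condition for $R(\gl)=R_{\rm WE}(\gl)$, so it contains the original
assertion in every case in which that assertion is true.

The argument in \cite{BNRRW} has two parts. In the first,
$(\Theta-M(\gl))^{-1}$ is expanded by means of a factorization theorem,
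square roots of the extensions, and closures of the boundary maps composed
with inverse square roots. We replace this by the scalar identity
\eqref{parseval}, in which one spectral parameter is sent to $-\infty$.
The second part quotes a formula for the scattering matrix from
\cite{BMN08}, where it is derived from the stationary theory in \cite{BW}
with an identification operator and spectral manifolds. The formula is
then adapted to $\wL$ through linear relations and a polar decomposition.
We prove the required formula directly, by one differentiation in time and
one Abel mean. From scattering theory we use only the classical facts that
are needed to define the scattering matrix.

Several other derivations of such formulas are known. The method of
Adamyan and Pavlov \cite{AP}, as presented in \cite{Ad}, evaluates an
iterated limit of a double spectral integral with Hardy projections. The
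paper \cite{BMN17} extends the scheme of \cite{BMN08}, the paper \cite{MP}
combines a limiting absorption principle with the invariance principle and
stationary theory, and \cite{CKS} uses a functional model. Some of these
works cover infinite deficiency indices, which we do not consider, and
none of their tools just listed is needed here. Closest to
Section~\ref{scat} is the computation of adjoint wave operators by Abel
summation in concrete finite rank models, e.g.\ for CMV matrices in
\cite{CLP}. The description of wave operators by boundary values of
analytic functions goes back at least to de~Branges \cite{dB}, see also
\cite{Ku}. Our saving comes from the choice of test vectors. Their Abel
means are explicit and converge pointwise, so that no estimate near the
real axis is required. In Section~\ref{expand}, finding Fourier
coefficients by Green's identity is the idea of Wigner and Eisenbud
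\cite{WE,LT}. The connection of the sign of a Weyl function, and of its
behaviour at $-\infty$, with the order of extensions is part of the theory
of Derkach and Malamud \cite{DM91,DM15}.

Section~\ref{prelim} fixes the notation. The eigenfunction expansion is
proved in Section~\ref{expand} and the scattering matrix is computed in
Section~\ref{scat}. The two are combined in Section~\ref{rmat}.
Section~\ref{diff} treats Schr\"odinger operators and contains the
counterexample.

\section{Boundary triplets and selfadjoint extensions}\label{prelim}

The facts listed before Lemma~\ref{sigma} are standard, see \cite{DM91} or
\cite{BHS}. Scalar products are linear in the first entry. Let $A$ be a
densely defined closed symmetric operator in a separable Hilbert space
$\sH$ with deficiency indices $(n,n)$, $1\le n<\infty$. A
\emph{boundary triplet} $\{\cH,\Gamma_0,\Gamma_1\}$ for $A^*$ consists of
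an $n$-dimensional Hilbert space $\cH$ and a linear surjection
$(\Gamma_0,\Gamma_1):\dom A^*\to\cH\oplus\cH$ satisfying Green's identity
\begin{equation}\label{green}
(A^*f,g)-(f,A^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g).
\end{equation}
The maps $\Gamma_0,\Gamma_1$ are continuous in the graph norm, their
common kernel is $\dom A$, and $A_0:=A^*\upharpoonright\ker\Gamma_0$ is
selfadjoint. For $z\in\rho(A_0)$ the \emph{$\gamma$-field}
$\gamma(z):=(\Gamma_0\upharpoonright\ker(A^*-z))^{-1}$ and the
\emph{Weyl function} $M(z):=\Gamma_1\gamma(z)$ satisfy
$M(\bar z)=M(z)^*$ and
\begin{equation}\label{gamma}
\gamma(z)=(A_0-i)(A_0-z)^{-1}\gamma(i),\qquad
\imag M(z)=(\imag z)\,\gamma(z)^*\gamma(z).
\end{equation}
The operator $A$ is \emph{simple} if the spaces $\ran\gamma(z)$,
$z\notin\bR$, span a dense subspace of $\sH$. In that case $A$ has no
eigenvalues.

A selfadjoint matrix $\Theta$ in $\cH$ defines the selfadjoint extension
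$A_\Theta:=A^*\upharpoonright\ker(\Gamma_1-\Theta\Gamma_0)$. A point
$z\in\rho(A_0)$ lies in $\rho(A_\Theta)$ exactly when $\Theta-M(z)$ is
invertible, and then Krein's formula holds:
\begin{equation}\label{krein}
(A_\Theta-z)^{-1}-(A_0-z)^{-1}
=\gamma(z)\bigl(\Theta-M(z)\bigr)^{-1}\gamma(\bar z)^*.
\end{equation}
If $A_0$ has discrete spectrum, so has $A_\Theta$. If $A$ is semibounded
from below, so are all its selfadjoint extensions, and the Friedrichs
extension $A_F$ is the largest of them. Here $A_\Theta\le A_0$ is meant in
the sense of forms. It implies $\min\sigma(A_\Theta)\le\min\sigma(A_0)$
and $(A_0-x)^{-1}\le(A_\Theta-x)^{-1}$ for $x<\min\sigma(A_\Theta)$.

For a matrix function $G$ on the upper half plane let $\Sigma^G$ be the
set of $\gl\in\bR$ at which the finite limit $G(\gl):=G(\gl+i0)$ exists.
If $G$ or $-G$ is holomorphic with nonnegative imaginary part, then
$\Sigma^G$ has full Lebesgue measure by Fatou's theorem.

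\begin{lem}\label{sigma}
If $A$ is simple and $\sigma(A_0)$ is discrete, then
$\Sigma^M=\rho(A_0)\cap\bR$. In particular, $M(\gl)$ is selfadjoint for
$\gl\in\Sigma^M$.
\end{lem}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $\gl\in\Sigma^M$,
$A_0\phi=\gl\phi$, $h\in\cH$ and $z=\gl+i\eps$. By \eqref{green} and
\eqref{gamma},
\[
|(h,\Gamma_1\phi)|^2=\eps^2|(\gamma(z)h,\phi)|^2
\le\eps\,(\imag M(z)h,h)\,\|\phi\|^2\to0\qquad(\eps\downarrow0).
\]
Hence $\Gamma_1\phi=\Gamma_0\phi=0$, so $\phi\in\ker(A-\gl)=\{0\}$.
\end{proof}

\section{Eigenfunction expansions for semibounded extensions}
\label{expand}

\begin{prop}\label{expansion}
Let $A$ be semibounded from below, let $\sigma(A_0)$ be discrete, and let
$\Theta$ be a selfadjoint matrix with $A_\Theta\le A_0$. Let $\{\psi_k\}$
be an orthonormal basis of $\sH$ with $A_\Theta\psi_k=\gl_k\psi_k$. Then
the limit $C_\Theta:=\lim_{x\to-\infty}(\Theta-M(x))^{-1}$ exists and is
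nonnegative, and for real $\gl\in\rho(A_0)\cap\rho(A_\Theta)$
\begin{equation}\label{exp}
\bigl(\Theta-M(\gl)\bigr)^{-1}
=C_\Theta+\sum_{k=1}^\infty
\frac{(\cdot\,,\Gamma_0\psi_k)}{\gl_k-\gl}\,\Gamma_0\psi_k,
\end{equation}
where the series converges absolutely in norm. If $A_0=A_F$, then
$C_\Theta=0$.
\end{prop}

\begin{proof}
Put $N(x):=(\Theta-M(x))^{-1}$. For $z=x<\min\sigma(A_\Theta)$ the left
side of \eqref{krein} is nonnegative, and $\gamma(x)^*$ maps onto $\cH$
because $\gamma(x)$ is injective. Thus
\begin{equation}\label{pos}
N(x)>0,\quad\text{that is,}\quad\Theta-M(x)>0,
\qquad x<\min\sigma(A_\Theta).
\end{equation}

Fix $h\in\cH$. For real $x\in\rho(A_0)\cap\rho(A_\Theta)$ the vector
$f_x:=\gamma(x)N(x)h$ satisfies $A^*f_x=xf_x$, $\Gamma_0f_x=N(x)h$ and
$\Gamma_1f_x=\Theta\Gamma_0f_x-h$. Green's identity for the pairs
$f_x,\psi_k$ and $f_\gl,f_x$ therefore reads
\begin{align*}
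(\gl_k-x)(f_x,\psi_k)&=(h,\Gamma_0\psi_k),\\
(\gl-x)(f_\gl,f_x)&=(N(\gl)h,h)-(N(x)h,h).
\end{align*}
Computing $(f_\gl,f_x)$ by Parseval's identity gives
\begin{equation}\label{parseval}
(N(\gl)h,h)=(N(x)h,h)+\sum_{k=1}^\infty
\frac{|(h,\Gamma_0\psi_k)|^2}{\gl_k-\gl}\cdot\frac{\gl-x}{\gl_k-x}.
\end{equation}
Let $x\downarrow-\infty$. Each factor $(\gl-x)/(\gl_k-x)$ tends to $1$.
Apart from the finitely many terms with $\gl_k<\gl$, the terms are
nonnegative and increase once $x<\gl$. By \eqref{pos} the sum is
eventually at most $(N(\gl)h,h)$. By monotone convergence it tends to the
absolutely convergent series $\sum_k|(h,\Gamma_0\psi_k)|^2/(\gl_k-\gl)$.
Hence $(N(x)h,h)$ has a nonnegative limit, and polarization yields the
existence of $C_\Theta$ and \eqref{exp}. Summation over an orthonormal
basis of $\cH$ gives $\sum_k\|\Gamma_0\psi_k\|^2/|\gl_k-\gl|<\infty$.

If $A_0=A_F$, then \eqref{pos} also holds with $\Theta-tI$ in place of
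$\Theta$, for every $t>0$. So $\Theta-M(x)>tI$ for all sufficiently
negative $x$, and $0\le C_\Theta\le t^{-1}I$. Thus $C_\Theta=0$.
\end{proof}

\section{Wave operators and the $S$-matrix of a coupled system}
\label{scat}

From now on $A$ and $T$ are densely defined closed simple symmetric
operators in separable Hilbert spaces $\sH$ and $\sK$, both with
deficiency indices $(n,n)$. We fix boundary triplets
$\{\cH,\Gamma_0,\Gamma_1\}$ for $A^*$ and $\{\cH,\Upsilon_0,\Upsilon_1\}$
for $T^*$, and we assume that $\sigma(A_0)$ is discrete. The second
triplet has $\gamma$-field $\gamma_T$ and Weyl function $\tau$, and
$T_0:=T^*\upharpoonright\ker\Upsilon_0$. In $\sL:=\sH\oplus\sK$ let
$L:=A\oplus T$, $L_0:=A_0\oplus T_0$ and, as in \cite{BNRRW,DHMS},
\[
\wL:=L^*\upharpoonright\bigl\{f\oplus g\in\dom L^*:\
\Gamma_0f=\Upsilon_0g,\ \ \Gamma_1f+\Upsilon_1g=0\bigr\}.
\]
For $u=f\oplus g\in\dom L^*$ we write $\Upsilon_0u:=\Upsilon_0g$.

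By \eqref{green} the operator $\wL$ is symmetric. It is a
$2n$-dimensional extension of $L$, hence selfadjoint, and the resolvents
of $\wL$ and $L_0$ differ by an operator of finite rank. By the classical
trace class theorem \cite{BW,Y} the wave operators
\[
W_\pm:=\slim_{t\to\pm\infty}e^{it\wL}e^{-itL_0}P^{ac}(L_0)
\]
exist and are partial isometries with initial space $\sL^{ac}(L_0)$ and
range $\sL^{ac}(\wL)$. In particular, the scattering operator
$S:=W_+^*W_-$ satisfies
\begin{equation}\label{SW}
SW_-^*=W_+^*.
\end{equation}
It commutes with $L_0$, so in a spectral representation of the absolutely
continuous part of $L_0$ it is the multiplication by a matrix function
$S(\gl)$, the \emph{scattering matrix}.

We first construct the spectral representation. For $\gl\in\Sigma^\tau$
put
\[
b(\gl):=\pi^{-1/2}\sqrt{\imag\tau(\gl)},\qquad
\cH_{\tau(\gl)}:=\ran b(\gl),
\]
and let $L^2(\bR,d\gl,\cH_{\tau(\gl)})$ be the space of all
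$\varphi\in L^2(\bR,d\gl,\cH)$ with $\varphi(\gl)\in\cH_{\tau(\gl)}$ a.e.

\begin{lem}\label{fourier}
There is a partial isometry $F$ from $\sL$ onto
$L^2(\bR,d\gl,\cH_{\tau(\gl)})$ with initial space $\sL^{ac}(L_0)$ which
carries $L_0$ into the multiplication by $\gl$ and satisfies
\begin{equation}\label{defect}
\gl\,(Fu)(\gl)-(FL^*u)(\gl)=b(\gl)\Upsilon_0u\quad\text{a.e.},
\qquad u\in\dom L^*.
\end{equation}
\end{lem}

\begin{proof}
Let $E$ be the spectral measure of $T_0$, and for $h\in\cH$ let
$\mu_h:=(E(\cdot)\gamma_T(i)h,\gamma_T(i)h)$. By \eqref{gamma},
\[
(\imag\tau(\gl+i\eps)h,h)
=\int_\bR\frac{\eps\,(1+t^2)}{(t-\gl)^2+\eps^2}\,d\mu_h(t).
\]
By Fatou's theorem on Poisson integrals, the absolutely continuous part of
$\mu_h$ has the density $\|b(\gl)h\|^2/(1+\gl^2)$. By polarization, the
assignment
\[
F:\ E(\Delta)P^{ac}(T_0)\gamma_T(i)h\ \longmapsto\
\chi_\Delta(\gl)\,\frac{b(\gl)h}{\gl-i},
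\qquad\Delta\subseteq\bR\text{ Borel},\ h\in\cH,
\]
preserves scalar products. The vectors on the left are total in
$\sK^{ac}(T_0)$, by \eqref{gamma} and the simplicity of $T$. Those on the
right are total in $L^2(\bR,d\gl,\cH_{\tau(\gl)})$, since a function
orthogonal to them lies a.e.\ in $\ker b(\gl)\cap\ran b(\gl)=\{0\}$. So
$F$ extends to a unitary map between these spaces which turns $E(\Delta)$
into $\chi_\Delta$. As $\sigma(A_0)$ is discrete,
$\sL^{ac}(L_0)=\{0\}\oplus\sK^{ac}(T_0)$, and we set $F=0$ on the
orthogonal complement.

Both sides of \eqref{defect} vanish on $\dom A^*\oplus\dom T_0$, and both
equal $b(\gl)h$ for $u=0\oplus\gamma_T(i)h$. These vectors span
$\dom L^*$.
\end{proof}

Put $Q:=M+\tau$. By \eqref{gamma}, $\imag Q(z)$ is positive definite for
$\imag z>0$. Hence $Q(z)$ is invertible for $z\notin\bR$, and $-Q^{-1}$
also has positive imaginary part in the upper half plane. Therefore
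\[
\Sigma:=\Sigma^M\cap\Sigma^\tau\cap\Sigma^{Q^{-1}}
\]
has full measure. For $\gl\in\Sigma$ the limits
$Q_\pm(\gl):=Q(\gl\pm i0)$ are invertible, and by Lemma~\ref{sigma}
\begin{equation}\label{Qpm}
Q_\pm(\gl)=M(\gl)+\real\tau(\gl)\pm i\imag\tau(\gl).
\end{equation}

\begin{thm}\label{smatrix}
In the spectral representation $F$ the scattering matrix of $\{\wL,L_0\}$
is given, for a.e.\ $\gl\in\Sigma$, by
\begin{equation}\label{S}
S(\gl)=I_{\cH_{\tau(\gl)}}-2i\sqrt{\imag\tau(\gl)}\,
\bigl(M(\gl)+\tau(\gl)\bigr)^{-1}\sqrt{\imag\tau(\gl)}.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: Abel means.} Let $u\in\dom\wL$ and
\[
y(t):=Fe^{itL_0}e^{-it\wL}u=e^{it\gl}Fe^{-it\wL}u .
\]
Since $F=FP^{ac}(L_0)$, the bounded function $y(t)$ tends weakly to
$FW_\pm^*u$ as $t\to\pm\infty$. So do the means
$y^\pm_\eps:=\eps\int_0^\infty e^{-\eps t}y(\pm t)\,dt$ as
$\eps\downarrow0$. For each bounded interval $J$ the function $y$ is
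continuously differentiable in $L^2(J,d\gl,\cH)$, and \eqref{defect} gives
\[
y'(t)=ie^{it\gl}\,b(\gl)\,\Upsilon_0e^{-it\wL}u .
\]
Integration by parts yields
$y^\pm_\eps=y(0)\pm\int_0^\infty e^{-\eps t}y'(\pm t)\,dt$. The function
$t\mapsto e^{-it\wL}u$ is bounded and continuous in the graph norm. Hence
the last integral can be computed pointwise in $\gl$, with $\Upsilon_0$
taken outside. As the resolvent is the Laplace transform of the group, we
obtain
\begin{equation}\label{abel}
y^\pm_\eps(\gl)=(Fu)(\gl)+b(\gl)\Upsilon_0(\wL-\gl\mp i\eps)^{-1}u
\quad\text{a.e.}
\end{equation}

\emph{Step 2: Test vectors.} Fix $h\in\cH$, and for $z\notin\bR$ put
\[
u_z:=\gamma(z)Q(z)^{-1}h\oplus\gamma_T(z)Q(z)^{-1}h\in\ker(L^*-z).
\]
For every $z$ the components $f,g$ of $u_z$ satisfy
$\Gamma_0f=\Upsilon_0g$ and $\Gamma_1f+\Upsilon_1g=h$. Hence
$u_z-u_w\in\dom\wL$ and $(\wL-z)(u_z-u_w)=(z-w)u_w$. Moreover,
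\eqref{defect} gives $(\gl-w)(Fu_w)(\gl)=b(\gl)Q(w)^{-1}h$. Let
$w\in\{i,-i\}$ and $z=\gl\pm i\eps$ with $0<\eps<1$. With $u_w$ in place
of $u$, the right side of \eqref{abel} then equals
\[
b(\gl)\left[\frac{Q(w)^{-1}}{\gl-w}
+\frac{Q(z)^{-1}-Q(w)^{-1}}{z-w}\right]h,
\]
which tends to $b(\gl)Q_\pm(\gl)^{-1}h/(\gl-w)$ as $\eps\downarrow0$, for
$\gl\in\Sigma$. Now apply Step~1 to $u=u_i-u_{-i}\in\dom\wL$. If a
sequence converges both weakly in $L^2$ and a.e., the two limits agree by
Egorov's theorem. Therefore
\begin{equation}\label{W}
(FW_\pm^*u)(\gl)=\frac{2i}{1+\gl^2}\,b(\gl)Q_\pm(\gl)^{-1}h
\quad\text{a.e.}
\end{equation}

\emph{Step 3: Conclusion.} Insert \eqref{W} into \eqref{SW} and let $h$
run through a basis of $\cH$. This gives
$S(\gl)b(\gl)Q_-(\gl)^{-1}=b(\gl)Q_+(\gl)^{-1}$ a.e. By \eqref{Qpm} we
have $Q_-=Q_+-2\pi ib^2$, and so
\[
S(\gl)\,b=b\,Q_+^{-1}Q_-=\bigl(I-2\pi i\,b\,Q_+^{-1}b\bigr)\,b .
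\]
Since $\ran b(\gl)=\cH_{\tau(\gl)}$, this is \eqref{S}.
\end{proof}

\section{Representation of the $R$ and $S$-matrix by eigenfunctions}
\label{rmat}

The scattering matrix is determined only up to a null set. As in
\cite{BNRRW}, statements about individual energies refer to the
representative which is given by \eqref{S} at every $\gl\in\Sigma$. The
\emph{$R$-matrix} is
\[
R(\gl):=i\bigl(I-S(\gl)\bigr)\bigl(I+S(\gl)\bigr)^{-1},
\]
wherever the inverse exists in $\cH_{\tau(\gl)}$. The hypotheses of the
following theorem are those of \cite[Theorem~5.5]{BNRRW}, where
discreteness is written as $\sigma(A_0)=\sigma_p(A_0)$, except that
$\gl\in\Sigma^{(M+\tau)^{-1}}$ need not be assumed.

\begin{thm}\label{main}
Let $\{\wL,L_0\}$ be as in Section~\ref{scat}, with $\sigma(A_0)$
discrete, and let $A$ be semibounded from below. Let
$\gl\in\Sigma^M\cap\Sigma^\tau$ satisfy
\[
\ker\bigl(M(\gl)+\real\tau(\gl)\bigr)=\{0\}\quad\text{and}\quad
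A(\gl):=A_{-\real\tau(\gl)}\le A_0 .
\]
Let $\{\psi_k[\gl]\}$ be an orthonormal basis of eigenfunctions of
$A(\gl)$ with eigenvalues $\gl_k[\gl]$. Then the following holds.
\begin{itemize}
\item[\rm(i)] The matrices $S(\gl)$ and $R(\gl)$ are defined, the series
$R_{\rm WE}(\gl)$ in \eqref{series} converges absolutely, the limit
$C(\gl):=-\lim_{x\to-\infty}(M(x)+\real\tau(\gl))^{-1}\ge0$ exists, and
\begin{align}
R(\gl)&=R_{\rm WE}(\gl)
+\sqrt{\imag\tau(\gl)}\,C(\gl)\sqrt{\imag\tau(\gl)},\label{R}\\
S(\gl)&=\bigl(iI-R(\gl)\bigr)\bigl(iI+R(\gl)\bigr)^{-1}.\label{cayley}
\end{align}
\item[\rm(ii)] Each of the two representations
\begin{equation}\label{WE}
R(\gl)=R_{\rm WE}(\gl),\qquad
S(\gl)=\bigl(iI-R_{\rm WE}(\gl)\bigr)\bigl(iI+R_{\rm WE}(\gl)\bigr)^{-1}
\end{equation}
is valid if and only if $C(\gl)$ vanishes on $\cH_{\tau(\gl)}$.
\item[\rm(iii)] If $A_0$ is the Friedrichs extension, then
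$A(\gl)\le A_0$ is automatic, $C(\gl)=0$, and \eqref{WE} is valid.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{sigma}, $\gl\in\rho(A_0)$ and $X:=M(\gl)+\real\tau(\gl)$ is
selfadjoint. With $B:=\sqrt{\imag\tau(\gl)}$ we have $Q(\gl)=X+iB^2$. If
$Q(\gl)h=0$, then $\|Bh\|^2=\imag(Q(\gl)h,h)=0$, so $Xh=0$ and $h=0$. Thus
$Q(\gl)$ is invertible and $\gl\in\Sigma$.

The selfadjoint operator $K:=-BX^{-1}B$ in $\cH_{\tau(\gl)}$ satisfies
$(iI+K)B=iBX^{-1}Q(\gl)$. Hence \eqref{S} gives
\[
(iI+K)S(\gl)=iI+K+2BX^{-1}B=iI-K .
\]
It follows that $I+S(\gl)=2i(iI+K)^{-1}$ and $I-S(\gl)=2K(iI+K)^{-1}$. So
$R(\gl)$ is defined,
\begin{equation}\label{RX}
R(\gl)=K=B\bigl(-\real\tau(\gl)-M(\gl)\bigr)^{-1}B,
\end{equation}
and \eqref{cayley} holds. Since $X$ is invertible, $\gl\in\rho(A(\gl))$.
Proposition~\ref{expansion} with $\Theta=-\real\tau(\gl)$ now yields (i)
and (iii). Finally, since $C(\gl)\ge0$, we have $BC(\gl)B=0$ if and only
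if $C(\gl)B=0$. As the Cayley transform is injective, this proves (ii).
\end{proof}

\begin{rem}
If all channels are open, that is, if $\imag\tau(\gl)$ is invertible, then
the assumption in (iii) is also necessary for \eqref{WE}. Indeed, (ii)
then gives $C(\gl)=0$, and by \eqref{pos} this forces
$(M(x)h,h)\to-\infty$ as $x\to-\infty$ for all $h\neq0$. By a criterion
of Derkach and Malamud \cite{DM91}, a semibounded $A_0$ whose Weyl
function has this property is the Friedrichs extension.
\end{rem}

\section{Coupled Schr\"odinger operators}\label{diff}

\subsection{Dirichlet decoupling}

Let $A$ and $T$ be the minimal operators of
$-\frac12\frac{d}{dx}\frac1m\frac{d}{dx}+v$ on a bounded interval and on
its complement in $\bR$, where $m>0$, $v$ is real, and $m,1/m,v$ are
bounded. Let $\Gamma_0$ and $\Upsilon_0$ be the values at the two
endpoints, and let $\Gamma_1$ and $\Upsilon_1$ be $\frac1{2m}$ times the
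derivatives directed into the respective region. Then $\wL$ is the
Schr\"odinger operator on $\bR$, and $A_0$ is the Dirichlet operator,
which is the Friedrichs extension of $A$. Theorem~\ref{main}\,(iii)
applies, so the expansions in \cite[Section~6]{BNRRW} need no additional
term.

\subsection{Robin decoupling}\label{robin}

We show that the last term in \eqref{R} cannot be omitted in general. Let
$A$ and $T$ be the minimal operators of $-d^2/dx^2$ on $(0,\pi)$ and on
$\bR\setminus[0,\pi]$. Both are simple, and $n=2$. For $c\ge0$ consider
the boundary triplets with $\cH=\bC^2$ and
\begin{align*}
\Gamma_0f&=\binom{f(0)-cf'(0)}{f(\pi)+cf'(\pi)},&
\Gamma_1f&=\binom{f'(0)}{-f'(\pi)},\\
\Upsilon_0g&=\binom{g(0)}{g(\pi)},&
\Upsilon_1g&=\binom{-g'(0)}{g'(\pi)}.
\end{align*}
For $\gl>0$ we have $\tau(\gl)=i\sqrt\gl\,I$, so $A(\gl)$ is the Neumann
operator, with the form $\|f'\|^2$ on $W^{1,2}(0,\pi)$. For $c>0$ the
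extension $A_0$ is the Robin operator with the form
\[
\|f'\|^2+c^{-1}\bigl(|f(0)|^2+|f(\pi)|^2\bigr),
\qquad f\in W^{1,2}(0,\pi).
\]
Thus $A(\gl)\le A_0$. All hypotheses of Theorem~\ref{main}, and of
\cite[Theorem~5.5]{BNRRW}, hold for every $\gl>0$ outside the discrete
spectra of these two operators.

The Neumann eigenfunctions satisfy $\Gamma_1\psi_k=0$, so the series
$R_{\rm WE}(\gl)$ does not depend on $c$. For $c=0$ it is the $R$-matrix,
by Theorem~\ref{main}\,(iii). On the other hand, the Weyl functions $M_c$
of the triplets above are related by $M_c(z)^{-1}=M_0(z)^{-1}-cI$. By
\eqref{RX}, for $\gl>0$ outside a discrete set,
\[
R(\gl)=-\sqrt\gl\,M_c(\gl)^{-1}=R_{\rm WE}(\gl)+c\sqrt\gl\,I .
\]
For $c>0$ even the traces of $R(\gl)$ and $R_{\rm WE}(\gl)$ differ. Hence
\eqref{WE} cannot be restored by changing the spectral representation or
by discarding a null set.

As a check, take $c=1$ and $\gl=\frac14$. The solutions $\cos\frac x2$ and
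$\sin\frac x2$ give
\[
M_0(\tfrac14)=\begin{pmatrix}0&\frac12\\ \frac12&0\end{pmatrix},\qquad
R(\tfrac14)=\begin{pmatrix}\frac12&-1\\-1&\frac12\end{pmatrix},
\]
whereas both diagonal entries of $R_{\rm WE}(\frac14)$ are equal to
\[
\frac1{2\pi}\Bigl(-4+2\sum_{k=1}^\infty\frac1{k^2-\frac14}\Bigr)=0 .
\]

\begin{rem}
The proofs of Propositions~3.1 and~3.3 in \cite{BNRRW} use that
$\Gamma_0(A_\Theta-x)^{-1/2}$, $x<\min\sigma(A_\Theta)$, is bounded on its
natural domain. This does not follow from $A_\Theta\le A_0$. In the
example $\Gamma_0f$ contains $f'(0)$, which is not controlled by the
$W^{1,2}$-norm of $f$.
\end{rem}

\end{document}
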